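\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ml}{\mathfrak{ml}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\co}{co}

\title{Closedness of convex sets in arbitrary Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all Banach lattices $X$ in which every order closed convex set is $\sigma(X,X_n^\sim)$-closed, and all those on which the Fatou property of a proper convex functional implies $\sigma(X,X_n^\sim)$ lower semicontinuity. Tantrawan and Leung treated monotonically complete lattices that have a strictly positive order continuous functional and the order subsequence splitting property. Our criteria need no hypothesis on $X$. For a Banach function space, the answer is that either $X$ is order continuous or every norm bounded sequence has an order bounded convex block sequence. Order continuity of $X^*$ is not enough, as weak $L^p$ shows, and we decide the question for Marcinkiewicz spaces and for rearrangement invariant spaces with finite upper Boyd index. The general criterion for convex sets involves one cardinal invariant, and some set theory is unavoidable: $C[0,1]^{**}$ has the property if and only if a medial limit exists, a statement that is independent of ZFC.
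\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
In the theory of risk measures one wants to write a risk measure as a worst case over a family of scenarios. On a Banach lattice $X$ the natural scenarios are the members of the order continuous dual $X_n^\sim$. By the Fenchel--Moreau theorem, a proper convex functional $\rho:X\to(-\infty,\infty]$ has such a representation exactly when it is $\sigma(X,X_n^\sim)$ lower semicontinuous. The condition that can be checked in practice is the \emph{Fatou property}: $\rho(f)\le\liminf_n\rho(f_n)$ for each sequence $\{f_n\}$ that order converges to $f$. Delbaen \cite{De} showed that the two conditions agree for coherent risk measures on $L^\infty$ of a probability space, and Owari \cite{Ow} asked about other spaces. This leads to two problems, both studied in \cite{TL}.

\begin{problem}\label{prob1}
On which Banach lattices $X$ is every proper convex functional with the Fatou property $\sigma(X,X_n^\sim)$ lower semicontinuous?
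\end{problem}

\begin{problem}\label{prob2}
Which Banach lattices $X$ have \emph{property $P1$}, meaning that all their order closed convex subsets are $\sigma(X,X_n^\sim)$-closed?
\end{problem}

Delbaen and Owari \cite{DO} proved that in the dual of a $\Delta_2$-Orlicz space every norm bounded sequence has order convergent forward convex combinations, and they deduced $P1$ from this by the Krein--\v Smulian theorem. Gao, Leung and Xanthos \cite{GLX} showed that an Orlicz space over a nonatomic probability space has $P1$ if and only if it or its associate space is order continuous. The closest result to ours is due to Tantrawan and Leung \cite[Theorem 2.23]{TL}. They assume that $X$ is monotonically complete, that $X_n^\sim$ has a strictly positive element, and that $X$ has the order subsequence splitting property ($OSSP$). They prove that $X$ then has $P1$ if and only if $X$ or $X^*$ is order continuous. Ces\`aro versions of the Delbaen--Owari property are studied in \cite{TLG}. For related questions on $L^\infty$ spaces without a dominating probability, see \cite{ACW,MMS}.

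In this paper we solve both problems for all Banach lattices. The central condition is the one found by Delbaen and Owari in Orlicz spaces: every norm bounded sequence has an order bounded convex block sequence. It turns out to be necessary for $P1$ in every Banach lattice that is not order continuous. In Banach function spaces it is also sufficient. In general it must be supplemented by Dedekind completeness, a norming order continuous dual, and two conditions on the size of order bounded disjoint families.

Section 2 contains the solution of Problem \ref{prob2} (Theorem \ref{main}) and of Problem \ref{prob1} (Corollary \ref{fatou}). Section 3 applies the criterion to mixed norm spaces, rearrangement invariant spaces and $C[0,1]^{**}$. These examples show that $OSSP$ is not necessary for $P1$, that the theorem of \cite{TL} is false without $OSSP$, and that its strictly positive functional cannot be replaced by a separating family in ZFC. Section 4 records the answer for the unbounded order continuous dual.

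\subsection{Notation and basic facts}
Our general references are \cite{AB,LZ,MN}. Throughout, $X$ is a real Banach lattice with closed unit ball $B_X$, and we write $Y=X_n^\sim$ and $\sigma=\sigma(X,Y)$. A net $\{f_\alpha\}$ order converges to $f$ if there is a net $h_\gamma\downarrow0$ such that, for each $\gamma$, eventually $|f_\alpha-f|\le h_\gamma$. A set is order closed if it contains the order limits of its nets.

We call $Y$ \emph{norming} if $\sup\{\la y,|x|\ra:y\in Y_+,\ \|y\|\le1\}$ is an equivalent norm on $X$. A \emph{convex block sequence} of $\{f_n\}$ is a sequence $g_n\in\co\{f_k:k\in I_n\}$, where $I_1<I_2<\cdots$ are finite subsets of $\N$. For an infinite cardinal $\kappa$, we say that $X$ is \emph{$\kappa$-Levi} if every norm bounded upward directed subset of $X_+$ with at most $\kappa$ elements is order bounded. A positive vector is \emph{atomless} if it dominates no atom. The \emph{countable sup property} says that every set with a supremum has a countable subset with the same supremum. A \emph{Banach function space} is a Banach lattice that is an ideal in $L^0$ of a $\sigma$-finite measure. Such a space is Dedekind complete, has the countable sup property, and is separated by $Y$.

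We use the following standard facts.

\begin{enumerate}[(F1)]
\item $X$ is order continuous if and only if its order bounded disjoint sequences are norm null. The dual $X^*$ is order continuous if and only if no disjoint sequence in $X_+$ is equivalent to the $\ell^1$ basis \cite[Theorems 2.4.2 and 2.4.14]{MN}. An order continuous Banach lattice is Dedekind complete and has the countable sup property and $P1$ \cite[Proposition 2.6]{TL}.

\item A Banach lattice whose bands are all projection bands is Dedekind complete \cite[\S42]{LZ}. Under the countable sup property, $\sigma$-Dedekind completeness implies Dedekind completeness, and order bounded disjoint families of nonzero vectors are countable \cite[\S\S23, 29]{LZ}.

\item Suppose that $X$ is Dedekind complete and $Y$ separates its points. If $X$ has the weak Fatou property (for some $c$, $0\le x_\alpha\uparrow x$ implies $\|x\|\le c\sup_\alpha\|x_\alpha\|$), then $Y$ is norming \cite[Lemma 2.4.20]{MN}.

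\item Suppose that $X$ is Dedekind complete and $Y$ separates its points. Then $X$ is an order dense ideal of $Z=Y_n^\sim$, and its order intervals are $\sigma$-compact. A convex subset of $Z$ has the same closure for $\sigma(Z,Y)$ as for the seminorms $z\mapsto\la y,|z|\ra$, $y\in Y_+$ \cite[Theorems 1.70, 2.31, 3.50 and 3.57]{AB}.
\end{enumerate}

In the situation of (F4) we fix a maximal disjoint family $\{y_i\}_{i\in I}$ in $Y_+$ such that the carrier of each $y_i$ is one-dimensional or atomless. We add zero functionals if necessary, so that $I$ is infinite. For $J\subseteq I$, let $P_J$ be the projection of $Z$ onto the band generated by the carriers of the $y_i$, $i\in J$. It is $\sigma(Z,Y)$-continuous and leaves $X$ invariant. Write $P_i=P_{\{i\}}$ and
\[
\supp z=\{i:P_iz\ne0\}=\{i:\la y_i,|z|\ra>0\}.
\]
If $g\in X_+$ and $i\in\supp g$, the ideal generated by $P_ig$ is lattice isomorphic to $L^\infty(\nu)$ for a probability measure $\nu$, with $P_ig$ corresponding to $1$. An order bounded net order converges if and only if its image under each $P_i$ does.

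\section{Order closed convex sets and the topology $\sigma(X,X_n^\sim)$}

We first introduce the cardinal and the four conditions that appear in the main theorem. Let $\Delta=\{a\in\ell^1_+:\sum_ka_k=1\}$ and $Q=[-1,1]^\N$.

\begin{definition}
An \emph{averaging net} is a net $\{a^\alpha\}$ in $\Delta$ that tends to $0$ coordinatewise. It \emph{sums} an order bounded sequence $\{f_k\}$ if $\sum_ka_k^\alpha f_k$ is order convergent. We denote by $\ml$ the least cardinality of a family of bounded sequences in $L^\infty[0,1]$ that no single averaging net sums. If there is no such family, we put $\ml=\infty$, which exceeds every cardinal.
\end{definition}

\begin{lemma}\label{cardinal}
\begin{enumerate}[$(a)$]
\item Either $\aleph_0<\ml\le\mathfrak c$ or $\ml=\infty$.
\item Let $\nu$ be a probability measure. Whether a given averaging net sums a bounded sequence in $L^\infty(\nu)$ depends only on the joint distribution of the sequence.
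\end{enumerate}
\end{lemma}
\begin{proof}
There are only $\mathfrak c$ bounded sequences in $L^\infty[0,1]$. Given countably many of them, pass to a common subsequence along which each converges weakly in $L^2$. Mazur's theorem gives successive convex blocks such that the $n$-th block is within $2^{-n}$ of the limit in $L^2$ for each of the first $n$ sequences. These blocks converge boundedly almost everywhere, which proves $(a)$.

A bounded net $\{u_\alpha\}$ in $L^\infty(\nu)$ order converges if and only if
\[
\int\Big(\sup_{\beta\ge\alpha}u_\beta-\inf_{\beta\ge\alpha}u_\beta\Big)\,d\nu\to0.
\]
The integral of a lattice supremum is the supremum of the integrals of finite maxima, and similarly for infima. This proves $(b)$.
\end{proof}

Recall that every Borel probability measure on $Q$ is the distribution of a sequence on any given atomless probability space. We show in Section 3.3 that $\ml=\infty$ if and only if a medial limit exists. In particular $\ml=\infty$ under the continuum hypothesis, and then condition $(C4)$ below is void.

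\begin{definition}
We consider the following conditions on a Banach lattice $X$.
\begin{enumerate}[$(C1)$]
\item $X$ is Dedekind complete and $X_n^\sim$ is norming.
\item Every norm bounded sequence in $X$ has an order bounded convex block sequence.
\item If $\kappa$ is infinite and $X_+$ contains an order bounded disjoint family of $\kappa$ nonzero vectors, then $X$ is $\kappa$-Levi.
\item Every order bounded disjoint family of nonzero atomless vectors in $X_+$ has fewer than $\ml$ members.
\end{enumerate}
\end{definition}

We begin with necessity. The counterexamples for the first three conditions all come from one kind of function.

\begin{definition}
Let $M\subseteq X_+$ be an order closed convex cone. A \emph{gauge} on $M$ is a positively homogeneous superadditive function $\phi:M\to[0,\infty)$ such that $\limsup_\alpha\phi(x_\alpha)\le\phi(x)$ whenever a net $\{x_\alpha\}$ in $M$ order converges to $x$. The gauge is \emph{singular} if $0$ lies in the $\sigma$-closure of $\{\phi\ge1\}$.
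\end{definition}

The set $\{\phi\ge1\}$ is convex and order closed, and it does not contain $0$. Hence a lattice with $P1$ has no singular gauge. Finite sums and arbitrary infima of gauges are gauges. So is $\sum_i\rho_i$ if the $\rho_i$ are gauges with $\rho_i\le2^{-i}R\|\cdot\|$, because an order convergent net is eventually norm bounded. For $e>0$,
\[
\tau_e(x)=\max\{t\ge0:te\le x\}
\]
is a gauge on $X_+$, and $\tau_e(x)\le\|x\|/\|e\|$.

\begin{proposition}\label{norming}
If $X$ has $P1$, then $Y$ is norming.
\end{proposition}
\begin{proof}
Otherwise there are $x_n\in X_+$ with $\|x_n\|\ge2^n$ and $\la y,x_n\ra\le\|y\|/n$ for all $y\in Y_+$. The gauge $\sum_n\tau_{x_n}$ is at least $1$ at every $x_n$, so it is singular.
\end{proof}

The next lemma combines a small multiple of one vector with a large multiple of another. This two-scale idea is taken from the counterexample of Gao, Leung and Xanthos \cite{GLX}, which is also used in \cite[Lemma 2.3]{TL}.

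\begin{lemma}\label{twoscale}
Let $R>0$, and let $\{\phi_\xi\}$ and $\{\psi_\xi\}$ be gauges on $M$, indexed by the same nonempty set, with $\psi_\xi\le R\|\cdot\|$. Assume that for all $y\in Y_+$ and $\varepsilon>0$ there are $v,w\in M$ such that
\begin{equation}\label{star}
\|v\|\le R,\qquad\la y,w\ra<\varepsilon,\qquad\phi_\xi(v)+\psi_\xi(w)\ge1\quad\text{for all }\xi.
\end{equation}
If $\inf_\xi\phi_\xi$ vanishes on $M$, then there is a singular gauge on $M$. Consequently, if $X$ has $P1$, then $\inf_\xi\phi_\xi(x)>0$ for some $x\in M$.
\end{lemma}
\begin{proof}
Put
\[
\rho_i=\inf_\xi\,(2^i\phi_\xi+2^{-i}\psi_\xi),\qquad\rho=\sum_{i\ge1}\rho_i.
\]
Since $\inf_\xi\phi_\xi=0$, we have $\rho_i\le2^{-i}R\|\cdot\|$, so $\rho$ is a gauge. Given $y\in Y_+$ and $\varepsilon>0$, choose $i$ with $2^{-i}R\|y\|<\varepsilon$. Take $v,w$ as in \eqref{star}, with $2^{-i}\varepsilon$ in place of $\varepsilon$. Then $x=2^{-i}v+2^iw$ satisfies $\rho(x)\ge\rho_i(x)\ge1$ and $\la y,x\ra<2\varepsilon$. As $x\ge0$ and $Y$ is a lattice, this shows that $\rho$ is singular.
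\end{proof}

The vector $w$ will always be supplied by the following observation.

\begin{lemma}\label{tail}
Let $\{e_\xi\}$ be a disjoint family in $[0,u]$, let $y\in Y_+$ and let $\varepsilon>0$. For every sufficiently large finite set $F$ of indices there is $w$ with
\[
0\le w\le u-\sum_{\xi\in F}e_\xi,\qquad w\ge e_\xi\ \ (\xi\notin F),\qquad\la y,w\ra<\varepsilon.
\]
\end{lemma}
\begin{proof}
The vectors that are disjoint from all but finitely many $e_\xi$ form an order dense ideal. This ideal therefore contains some $z\in[0,u]$ with $\la y,u-z\ra<\varepsilon$. If $F$ contains every $\xi$ with $z\wedge e_\xi\ne0$, take $w=u-\big(z\vee\sum_{\xi\in F}e_\xi\big)$.
\end{proof}

For an infinite cardinal $\kappa$, call $u\in X_+$ \emph{$\kappa$-wide} if $[0,u]$ contains a disjoint family of $\kappa$ vectors whose norms are bounded away from $0$. By (F1), a lattice that is not order continuous contains an $\aleph_0$-wide vector.

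\begin{proposition}\label{necC2}
If $X$ is not order continuous and fails $(C2)$, then there is a singular gauge on $X_+$.
\end{proposition}
\begin{proof}
Let $\{f_k\}$ be a norm bounded sequence with no order bounded convex block sequence. Replacing $f_k$ by $|f_k|+e$ for a fixed $e>0$, we may assume that $f_k>0$. For $x\in X_+$ and $n<N$ put
\[
\phi_{n,N}(x)=\max\Big\{\sum_{n\le k<N}p_k:\ p_k\ge0,\ \sum_{n\le k<N}p_kf_k\le x\Big\},\qquad\phi_n=\sup_N\phi_{n,N}.
\]
Each $\phi_{n,N}$ is a gauge, by compactness of bounded sets of coefficients. We have $\phi_n(x)\downarrow0$. Indeed, if $\phi_n(x)>\eta>0$ for all $n$, then $x/\eta$ dominates a convex block sequence. Also,
\[
\phi_{n,N}(x)\le\phi_n(x)\le\phi_{n,N}(x)+\phi_N(g)\qquad(0\le x\le g).
\]
Thus $\phi_n$ is finite and is the limit of the $\phi_{n,N}$ uniformly on order intervals. Hence it is a gauge.

Let $\{e_n\}$ be an order bounded disjoint sequence in $X_+$ with $\inf_n\|e_n\|>0$, and put $\psi_n=\tau_{e_n}$. Given $y$ and $\varepsilon$, take $w$ from Lemma \ref{tail} with $F=\{1,\dots,N\}$, and let $v=f_N$. Then $\phi_n(v)\ge1$ for $n\le N$, and $\psi_n(w)\ge1$ for $n>N$. Lemma \ref{twoscale} applies.
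\end{proof}

Two more applications of Lemma \ref{twoscale} lead to $(C1)$ and $(C3)$.

\begin{lemma}\label{levi}
Suppose that $X$ has $P1$, and let $B$ be a band containing a $\kappa$-wide vector. Then every norm bounded upward directed set $V\subseteq B_+$ with $|V|\le\kappa$ has an upper bound in $B$.
\end{lemma}
\begin{proof}
We may assume that $V\ne\emptyset$ and $0\notin V$. Enumerate $V$ as $\{v_\xi\}_{\xi<\kappa}$, allowing repetitions. Let $\{e_\xi\}_{\xi<\kappa}$ witness that $u\in B$ is $\kappa$-wide. Take $M=B_+$, $\phi_\xi=\tau_{v_\xi}$ and $\psi_\xi=\tau_{e_\xi}$. Condition \eqref{star} holds with $F$ and $w$ from Lemma \ref{tail} and with any $v\in V$ that dominates the $v_\xi$, $\xi\in F$. By Lemma \ref{twoscale} there are $x\in B_+$ and $\eta>0$ with $\eta v_\xi\le x$ for all $\xi$.
\end{proof}

\begin{lemma}\label{split}
If $X$ has $P1$ and contains a $\kappa$-wide vector, then it contains two disjoint $\kappa$-wide vectors.
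\end{lemma}
\begin{proof}
Let $\{e_\xi\}$ witness that $u$ is $\kappa$-wide. For small $\delta>0$, the disjoint vectors $d_\xi=(e_\xi-\delta u)^+$ have norms bounded away from $0$. By Proposition \ref{norming}, there are $q_\xi\in Y_+$ with $\|q_\xi\|\le1$ and $\inf_\xi\la q_\xi,d_\xi\ra>0$. Define $p_\xi\in Y_+$ by
\[
\la p_\xi,x\ra=\lambda_\xi\sup_n\la q_\xi,x\wedge nd_\xi\ra\qquad(x\ge0),
\]
where $\lambda_\xi$ is chosen so that $\la p_\xi,u\ra=1$. The norms $\|p_\xi\|$ are bounded. The vectors $c_\xi=u\wedge(e_\xi/\delta)$ are disjoint, and $u-c_\xi$ is disjoint from $d_\xi$. Hence $\la p_\xi,c_\xi\ra=1$ and $\la p_\xi,u-c_\xi\ra=0$.

Since $\kappa$ is infinite, we can arrange the indices in $\kappa$ pairs. After relabelling, we write $d_\xi,c_\xi,p_\xi$ and $d'_\xi,c'_\xi,p'_\xi$ for the objects in the $\xi$-th pair. Put
\[
M=\{x\in X_+:\la p_\xi,x\ra\ge\la p'_\xi,x\ra\text{ for all }\xi\},\qquad\phi_\xi=p_\xi-p'_\xi,\qquad\psi_\xi=p_\xi.
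\]
Apply Lemma \ref{tail} to the family of all $c_\xi$ and $c'_\xi$, with a finite set $F$ of pairs. The resulting $w$ satisfies $\la p_\xi,w\ra=\la p'_\xi,w\ra$, and this value is $0$ for $\xi\in F$ and $1$ for $\xi\notin F$. Thus $w\in M$. The vector $v=\sum_{\xi\in F}c_\xi\le u$ also lies in $M$, and $\phi_\xi(v)=1$ for $\xi\in F$. So \eqref{star} holds, and Lemma \ref{twoscale} gives $x\in M$ with $\phi_\xi(x)\ge3$ for all $\xi$.

The numbers $\la p'_\xi,x\ra$ are bounded, so there is an integer $t$ such that $t-2\le\la p'_\xi,x\ra\le t-1$ for $\kappa$ many $\xi$. For these $\xi$, the vector $h=x-tu$ satisfies $\la p_\xi,h^+\ra\ge1$ and $\la p'_\xi,h^-\ra\ge1$. Choose $n_\xi$ with $\la p_\xi,h^+\wedge n_\xi d_\xi\ra\ge1/2$. The vectors $h^+\wedge n_\xi d_\xi$ show that $h^+$ is $\kappa$-wide. The same argument applies to $h^-$.
\end{proof}

\begin{proposition}\label{necC13}
If $X$ has $P1$ and is not order continuous, then it satisfies $(C1)$ and $(C3)$.
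\end{proposition}
\begin{proof}
We first show that if $X$ contains a $\kappa$-wide vector, then every band $B$ generated by at most $\kappa$ vectors is a projection band. Fix $g\in X_+$. Let $V$ consist of the vectors $g\wedge n(|d_1|+\dots+|d_k|)$, where $n\in\N$ and the $d_j$ are generators. It suffices to find an upper bound $b\in B$ of $V$, for then $b\wedge g$ is the largest element of $B\cap[0,g]$.

Let $x_1,x_2$ be disjoint and $\kappa$-wide. For small $\delta>0$, the vector $h_1=(x_1-\delta g)^+$ is still $\kappa$-wide. Put $h_2=x_2$ and
\[
g_1=(g-x_1/\delta)^+,\qquad g_2=g\wedge(x_1/\delta).
\]
Then $g=g_1+g_2$ and $g_j\perp h_j$. By Lemma \ref{levi}, $V$ has an upper bound $b_j$ in the band generated by $B$ and $h_j$. The vector $b_j\wedge g_j$ lies in that band and is disjoint from $h_j$, so it lies in $B$. For $v\in V$,
\[
v\le v\wedge g_1+v\wedge g_2\le b_1\wedge g_1+b_2\wedge g_2,
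\]
which gives the required bound.

Now let $B$ be any band and let $g\in X_+$. Take a maximal disjoint family $\{d_\xi\}$ of nonzero vectors in $B\cap[0,g]$. Let $\kappa_n$ be the larger of $\aleph_0$ and the number of $\xi$ with $\|d_\xi\|\ge1/n$. Then $X$ contains a $\kappa_n$-wide vector, so these $d_\xi$ generate a projection band. Let $g_n$ be the projection of $g$ onto it. The countable set $\{g_n\}$ also generates a projection band. This band is contained in $B$ and contains every $d_\xi$, so by maximality it contains $B\cap[0,g]$. The projection of $g$ onto it is therefore the largest element of $B\cap[0,g]$. Thus every band is a projection band, and $(C1)$ follows from (F2) and Proposition \ref{norming}.

For $(C3)$, let $\{d_\xi\}_{\xi<\kappa}$ be an order bounded disjoint family of nonzero positive vectors, and define $\kappa_n$ as above. Then $\kappa=\sup_n\kappa_n$, and $X$ is $\kappa_n$-Levi by Lemma \ref{levi}. Write a norm bounded directed set $V\subseteq X_+$ with $|V|\le\kappa$ as an increasing union of sets $V_n$ with $|V_n|\le\kappa_n$. The finite suprema of $V_n$ are dominated by members of $V$, so $s_n=\sup V_n$ exists. The sequence $\{s_n\}$ is increasing, and it is norm bounded because $Y$ is norming. Since $X$ is $\aleph_0$-Levi, it is order bounded.
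\end{proof}

Condition $(C4)$ describes exactly what happens inside order intervals. The set of convex series in the second half of the next proof is modelled on \cite[Proposition 2.10]{TL}.

\begin{proposition}\label{intervals}
Suppose that $X$ satisfies $(C1)$. Every order bounded, order closed convex subset of $X$ is $\sigma$-closed if and only if $X$ satisfies $(C4)$.
\end{proposition}
\begin{proof}
Assume $(C4)$. Let $C\subseteq[-g,g]$ be convex and order closed, and let $x$ be in its $\sigma$-closure. Fix a finite set $F\subseteq I$. By (F4), there are $f_k\in C$ with $\la y_i,|f_k-x|\ra\to0$ for $i\in F$.

Fewer than $\ml$ indices $i\in\supp g$ have an atomless carrier. By Lemma \ref{cardinal}$(b)$, one averaging net $\{a^\alpha\}$ sums the sequences $\{P_if_k\}_k$ for all these $i$. A universal subnet also sums them for the one-dimensional carriers, so we may assume that $\sum_ka_k^\alpha f_k$ order converges to some $x_F$. Each of these series is an order limit of finite convex combinations, so $x_F\in C$. For $i\in F$,
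\[
\la y_i,|x_F-x|\ra\le\lim_\alpha\sum_ka_k^\alpha\la y_i,|f_k-x|\ra=0.
\]
Hence $|x_F-x|\le2(g-P_Fg)\downarrow0$ as $F$ increases, and $x\in C$.

Now assume that $(C4)$ fails. Then some interval $[0,g]$ contains nonzero, pairwise disjoint atomless vectors $e_k$ $(k\in\N)$ and $d_\xi$ $(\xi<\ml)$. Shrinking $d_\xi$, we may identify the ideal that it generates with an atomless $L^\infty(\nu_\xi)$. By Lemma \ref{cardinal}$(b)$ and an affine normalization, there are sequences $\{h_k^\xi\}_k$ in $[0,d_\xi]$ that no single averaging net sums. Put
\[
f_k=e_k+\sup_\xi h_k^\xi,\qquad Ta=\sum_ka_kf_k\quad(a\in\ell^1),\qquad C=T(\Delta).
\]
Note that $|Ta|\le\|a\|_1g$. The set $C$ is convex and order bounded. The sequence $\{f_k\}$ has a $\sigma$-cluster point, which is disjoint from every $e_k$ and so is not in $C$. Thus $C$ is not $\sigma$-closed.

To see that $C$ is order closed, let $Ta^\alpha$ order converge to $x$, where $a^\alpha\in\Delta$. We may assume that $a^\alpha\to a$ coordinatewise. Let $\beta=1-\|a\|_1$. Then $\|(a^\alpha-a)^-\|_1\to0$ and $\|(a^\alpha-a)^+\|_1\to\beta$. If $\beta>0$, a tail of $b^\alpha=(a^\alpha-a)^+/\|(a^\alpha-a)^+\|_1$ is an averaging net, and $Tb^\alpha$ order converges to $(x-Ta)/\beta$. Projecting onto the band of $d_\xi$, we see that this net sums every $\{h_k^\xi\}_k$, which is impossible. So $\beta=0$ and $x=Ta\in C$.
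\end{proof}

We turn to sufficiency. The first two assertions of the next lemma are the analogue of \cite[Proposition 2.1]{TLG} for convex blocks.

\begin{lemma}\label{uniform}
Suppose that $X$ satisfies $(C2)$. Then $X$ is $\aleph_0$-Levi and $X^*$ is order continuous. Moreover, there is a constant $K$ such that every sequence in $B_X$ has a convex block sequence $\{g_n\}$ with
\[
\big\||g_1|\vee\dots\vee|g_r|\big\|\le K\qquad\text{for all }r.
\]
\end{lemma}
\begin{proof}
A convex block sequence of an increasing sequence dominates it term by term, which gives the first assertion. If $\{g_n\}$ is a convex block sequence of a positive disjoint $\ell^1$-sequence, then $\|g_1\vee\dots\vee g_r\|\to\infty$. So the second assertion follows from (F1).

Suppose that no $K$ exists, and let $\{f_n^m\}_n\subseteq B_X$ fail the estimate for $K=4^m$. Some convex block sequence of $f_n=\sum_m2^{-m}|f_n^m|$ is dominated by a vector $g$. The blocks of $\{f_n^m\}_n$ with the same coefficients are dominated in modulus by $2^mg$. This is a contradiction once $2^m>\|g\|$.
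\end{proof}

Until the main theorem we assume $(C1)$, $(C2)$ and $(C3)$. By Lemma \ref{uniform}, $Y$ is order continuous, so $Z=Y^*$. Since $Y$ is norming, we may give $X$ the norm of $Z$, and we take $K$ for this norm.

\begin{lemma}\label{structure}
There is a regular uncountable cardinal $\theta$ such that
\[
X=\{z\in Z:|\supp z|<\theta\}.
\]
\end{lemma}
\begin{proof}
Suppose that $X$ is $\kappa$-Levi and that $z\in Z_+$ has $|\supp z|\le\kappa$. Since $X$ is order dense and $y_i$ is strictly positive on $P_iZ$, each $P_iz$ is the supremum of a sequence in $X_+$. So $z$ is the supremum of a norm bounded directed subset of $X_+$ with at most $\kappa$ elements. It follows that $z\in X$.

If $X=Z$, any regular $\theta>|I|$ will do. Otherwise choose $z\in Z_+\setminus X$ with $\theta=|\supp z|$ minimal. By the first paragraph and Lemma \ref{uniform}, $\theta$ is uncountable and $X$ is not $\theta$-Levi. Applying $(C3)$ to the families $\{P_i|x|\}$, we find that $|\supp x|<\theta$ for all $x\in X$. The reverse inclusion holds by minimality.

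Suppose that $\theta$ has cofinality $\kappa<\theta$. Then $z$ is the supremum of an increasing family of $\kappa$ components with supports of size less than $\theta$, and these components lie in $X$. One of them has a support of size at least $\kappa$. By $(C3)$, $X$ is $\kappa$-Levi, so $z\in X$. This contradiction shows that $\theta$ is regular.
\end{proof}

When $X_n^\sim$ has a strictly positive element, a weak$^*$ closure point of a bounded convex set can be reached by a sequence, and one can finish as in \cite[Theorem 4.1]{DO}. In general we have to obtain order bounds for uncountable families from $(C2)$, which concerns only sequences. We do this with an open game of Gale--Stewart type. Below, $F$ and $G$ denote nonempty finite subsets of $I$.

\begin{lemma}\label{game}
Let $E\subseteq B_X$ be convex, and let $z\in Z$ belong to its weak$^*$ closure. There are vectors $f_F\in E$ with the following properties.
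\begin{enumerate}[$(a)$]
\item $\la y_i,|f_F-z|\ra\le1/|F|$ for all $i\in F$.
\item For infinite $J\subseteq I$ put
\[
H_J=\bigcap_{F\subseteq J}\overline{\co}^{\,w^*}\{f_G:F\subseteq G\subseteq J\}.
\]
If $J_1\subseteq\dots\subseteq J_r$ are infinite and $x_j\in H_{J_j}$, then $\big\||x_1|\vee\dots\vee|x_r|\big\|\le K$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (F4), there is an ultrafilter $\mathcal U$ on $E$ containing all the sets $\{f\in E:\la y_i,|f-z|\ra<\varepsilon\}$, where $i\in I$ and $\varepsilon>0$.

Fix rationals $t_1,\dots,t_r$ with $\sum_jt_j>K$. Two players build finite subsets $S_1,\dots,S_r$ of $E$, one after the other, each starting from the empty set. At every turn Player I does one of two things. Either he declares the current set complete, or he names a set $A\in\mathcal U$, and Player II adds a member of $A$ to the current set. A \emph{witness} for $S_1,\dots,S_r$ is a tuple $w_1,\dots,w_r\in Y$ with
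\[
\Big\|\sum_j|w_j|\Big\|\le1,\qquad\la w_j,f\ra\ge t_j\quad(f\in S_j,\ 1\le j\le r).
\]
Player I wins if all $r$ sets are completed after finitely many turns and they have no witness.

We claim that Player I has a winning strategy. Call a position \emph{bad} if he has no winning strategy from it. From a bad position that is not terminal, a declaration leads to a bad position. Also, the set of $f$ whose addition leads to a bad position belongs to $\mathcal U$, since otherwise Player I could name its complement and win.

Suppose that the initial position is bad. We choose $f_1,f_2,\dots\in E$ so that every position of the form
\[
\big(\{f_n:n\in I_1\},\dots,\{f_n:n\in I_k\}\big),\qquad I_1<\dots<I_k,\quad k\le r,
\]
is bad. Here the $I_j$ are finite and may be empty, and terminal positions are included. This is possible by induction. Only finitely many such positions are built from $f_1,\dots,f_{n-1}$, and we take $f_n$ in the intersection of the corresponding members of $\mathcal U$. Each new position arises from an old one by adding $f_n$ and then making some declarations, so it is bad.

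By Lemma \ref{uniform}, there are $I_1<\dots<I_r$ and $g_j\in\co\{f_n:n\in I_j\}$ with $\|\bigvee_j|g_j|\|\le K$. The corresponding terminal position is bad, so it has a witness. Then
\[
\sum_jt_j\le\sum_j\la w_j,g_j\ra\le\Big\la\sum_j|w_j|,\bigvee_j|g_j|\Big\ra\le K.
\]
This contradiction proves the claim.

There are countably many of these games. Let $s_1,s_2,\dots$ be winning strategies for them. Write $s_m(h_1,\dots,h_k)$ for the next set that $s_m$ names after Player II has made the moves $h_1,\dots,h_k$, whenever this is defined; we allow $k=0$. By recursion on $|F|$, choose $f_F\in E$ satisfying $(a)$ and
\begin{equation}\label{legal}
f_F\in s_m(f_{F_1},\dots,f_{F_k})\qquad(m\le|F|,\ \ F_1\subsetneq\dots\subsetneq F_k\subsetneq F)
\end{equation}
whenever the right side is defined. Only finitely many members of $\mathcal U$ are involved at each step.

Suppose that $(b)$ fails for $x_1,\dots,x_r$. By the Riesz--Kantorovich formulas in $Z=Y^*$, there are $w_j\in Y$ with $\|\sum_j|w_j|\|\le1$ and $\sum_j\la w_j,x_j\ra>K$. Choose rationals $t_j<\la w_j,x_j\ra$ with $\sum_jt_j>K$, and let $s_m$ be the strategy for this game. Player II answers $s_m$ as follows. Suppose that $S_j$ is being built and that her previous moves were $f_{F_1},\dots,f_{F_k}$, where $F_1\subsetneq\dots\subsetneq F_k\subseteq J_j$. Since $x_j\in H_{J_j}$, there is $G\subseteq J_j$ that properly contains $F_k$ (no condition if $k=0$) and satisfies $|G|\ge m$ and $\la w_j,f_G\ra\ge t_j$. She plays $f_G$, which is legal by \eqref{legal}. The sets $J_j$ increase, so she can always continue. If the play ends, then $w_1,\dots,w_r$ is a witness. So $s_m$ does not win, a contradiction.
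\end{proof}

We can now prove a Krein--\v Smulian theorem with order intervals in place of balls.

\begin{proposition}\label{KS}
Suppose that $X$ satisfies $(C1)$, $(C2)$ and $(C3)$. Let $C\subseteq X$ be convex, and assume that $C\cap[-g,g]$ is $\sigma$-closed for every $g\in X_+$. Then $C$ is $\sigma$-closed.
\end{proposition}
\begin{proof}
Let $\theta$ be as in Lemma \ref{structure}. Let $D_n$ be the weak$^*$ closure of $C\cap nB_X$ in $Z$, and let $D=\bigcup_nD_n$. The main step is the following claim.

\smallskip
\emph{If $z\in D$ and $J_0\subseteq I$ has $|J_0|<\theta$, then $P_Jz\in C$ for some $J\supseteq J_0$.}
\smallskip

After scaling $C$, we may assume that $z\in D_1$. Apply Lemma \ref{game} to $E=C\cap B_X$. By (F4) and the hypothesis, every order bounded net in $C$ has a $\sigma$-cluster point in $C$. We show by induction on $|J|$ that $H_J\cap C\ne\emptyset$ for all infinite $J$ with $|J|<\theta$.

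If $J$ is countable, take finite sets $F_n\uparrow J$. By $(C2)$, $\{f_{F_n}\}$ has an order bounded convex block sequence. Any cluster point of that sequence lies in $H_J\cap C$.

If $J$ is uncountable, write it as an increasing union of infinite sets $J^\delta$, $\delta<|J|$, each of smaller cardinality. Choose $x_\delta\in H_{J^\delta}\cap C$. By Lemma \ref{game}$(b)$, the finite suprema of the $|x_\delta|$ have norm at most $K$. So $g=\sup_\delta|x_\delta|$ exists in the dual lattice $Z$. Its support is a union of fewer than $\theta$ sets of size less than $\theta$. Since $\theta$ is regular, $g\in X$. Hence the net $\{x_\delta\}$ has a cluster point $x\in C$. Each finite $F\subseteq J$ is contained in $J^\delta$ for all large $\delta$, and then $x_\delta\in\overline{\co}^{\,w^*}\{f_G:F\subseteq G\subseteq J\}$. Thus $x\in H_J$, and the induction is complete.

Start from an infinite superset of $J_0$ of size less than $\theta$, and adjoin the supports of the corresponding $f_F$ countably many times. Since $\theta$ is regular and uncountable, this produces $J\supseteq J_0$ with $|J|<\theta$ and $\supp f_F\subseteq J$ for all $F\subseteq J$. Take $x\in H_J\cap C$. Then $P_Jx=x$, because $P_J$ is weak$^*$ continuous. The sets $\{h\in Z:\la y_i,|h-z|\ra\le\varepsilon\}$ are convex and weak$^*$ closed, so Lemma \ref{game}$(a)$ gives $\la y_i,|x-z|\ra=0$ for $i\in J$. Therefore $P_Jz=x\in C$, which proves the claim.

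If $z\in D$ and $\|z\|\le n$, the vectors $P_Jz$ given by the claim lie in $C\cap nB_X$. They converge weak$^*$ to $z$ as $J_0$ runs through the finite sets. Thus $D\cap nB_Z=D_n$ for every $n$. The set $D$ is convex, so it is weak$^*$ closed by the Krein--\v Smulian theorem. If $z\in D\cap X$, the claim with $J_0=\supp z$ gives $z\in C$. Hence $C=D\cap X$ is $\sigma$-closed.
\end{proof}

Putting the two halves together gives the solution of Problem \ref{prob2}.

\begin{theorem}\label{main}
For any Banach lattice $X$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item Every order closed convex subset of $X$ is $\sigma(X,X_n^\sim)$-closed.
\item Either $X$ is order continuous, or $X$ satisfies $(C1)$, $(C2)$, $(C3)$ and $(C4)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By (F1), we may assume that $X$ is not order continuous. If $(1)$ holds, then $(C2)$ follows from Proposition \ref{necC2}, $(C1)$ and $(C3)$ from Proposition \ref{necC13}, and $(C4)$ from Proposition \ref{intervals}. Conversely, assume the four conditions and let $C$ be convex and order closed. Each set $C\cap[-g,g]$ is $\sigma$-closed by Proposition \ref{intervals}, so $C$ is $\sigma$-closed by Proposition \ref{KS}.
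\end{proof}

Each condition is needed. The space $c$ fails only $(C1)$, and weak $L^p$ fails only $(C2)$ (Section 3.2). The countably supported functions in $\ell^\infty(\omega_1)$ form a lattice with $P1$ that is neither order continuous nor monotonically complete, while its direct sum with $\ell^\infty(\omega_1)$ fails only $(C3)$. For $(C4)$, see Section 3.3.

The Fatou property involves only sequences, and for this reason no cardinals appear in the solution of Problem \ref{prob1}.

\begin{corollary}\label{fatou}
For any Banach lattice $X$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item Every proper convex functional on $X$ with the Fatou property is $\sigma(X,X_n^\sim)$ lower semicontinuous.
\item $X$ has the countable sup property and $P1$.
\item Either $X$ is order continuous, or $X$ has the countable sup property, $X_n^\sim$ separates its points, and every norm bounded sequence in $X$ has an order convergent convex block sequence.
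\end{enumerate}
\end{corollary}
\begin{proof}
$(1)\Rightarrow(2)$. Indicator functionals show that every sequentially order closed convex set is $\sigma$-closed. In particular, $X$ has $P1$. Let $x=\sup V$. Let $C$ be the set of all $z\in X$ for which there is a countable $V_0\subseteq V$ such that $z$ lies below every upper bound of $V_0$. Then $C$ is convex and sequentially order closed. So it is $\sigma$-closed, and hence order closed. It contains the finite suprema of $V$, so it contains $x$. This means that $x=\sup V_0$ for a countable $V_0\subseteq V$.

$(2)\Rightarrow(1)$. By the countable sup property, an order convergent net contains a sequence with the same order limit. So the sublevel sets of a convex functional with the Fatou property are order closed, and $P1$ applies.

$(2)\Leftrightarrow(3)$. In view of (F1) and Theorem \ref{main}, we may assume that $X$ has the countable sup property and is separated by $Y$. We show that the following are then equivalent:
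\begin{enumerate}[(i)]
\item $X$ is $\sigma$-Dedekind complete and satisfies $(C2)$;
\item $X$ satisfies $(C1)$--$(C4)$;
\item every norm bounded sequence has an order convergent convex block sequence.
\end{enumerate}

Assume (i). By (F2) and Lemmas \ref{cardinal} and \ref{uniform}, $X$ is Dedekind complete and satisfies $(C3)$ and $(C4)$. If the weak Fatou property failed, there would be $0\le x_{k,n}\uparrow_nx_k$ with $\|x_{k,n}\|\le1$ and $\|x_k\|\ge4^k$. Then $\{\sum_k2^{-k}x_{k,n}\}_n$ would be increasing and norm bounded with no upper bound, contrary to Lemma \ref{uniform}. So $Y$ is norming by (F3), and (ii) holds.

Assume (ii). It is enough to prove (iii) for a sequence in an interval $[-g,g]$. Let $x$ be a $\sigma$-cluster point of it. Since $\supp g$ is countable, some $y\in Y_+$ is strictly positive on the band generated by $g$. By (F4), there is a convex block sequence $\{h_n\}$ with $\la y,|h_n-x|\ra\le2^{-n}$. Then $\sup_{k\ge n}|h_k-x|\downarrow0$, which gives (iii).

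Finally, (iii) implies $(C2)$. It also implies that every norm bounded increasing sequence has a supremum, namely the order limit of a convex block sequence. So (i) holds.
\end{proof}

In a function space, a failure of $P1$ is always detected by a \emph{coherent risk measure}, that is, a decreasing sublinear functional $\pi:X\to(-\infty,\infty]$ with $\pi(0)=0$ and $\pi(f+m)=\pi(f)-m$ for constants $m$.

\begin{corollary}\label{bfs}
A Banach function space $X$ has $P1$ if and only if it is order continuous or satisfies $(C2)$. If the measure is a probability and $1\in X$, this holds if and only if every coherent risk measure on $X$ with the Fatou property is $\sigma(X,X_n^\sim)$ lower semicontinuous.
\end{corollary}
\begin{proof}
The first assertion follows from Theorem \ref{main} and the equivalence of (i) and (ii) above. One direction of the second assertion is contained in Corollary \ref{fatou}.

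For the other, suppose that $X$ is not order continuous and fails $(C2)$. Both order continuity and $(C2)$ pass to finite direct sums. Partition the underlying space into three sets of positive measure. Some union $A$ of at most two of them is such that $\chi_AX$ is not order continuous and fails $(C2)$. By Proposition \ref{necC2}, there is a singular gauge $\rho$ on $\chi_AX_+$. The set
\[
\mathcal A=\{f\in X:f\chi_A\ge0\text{ and }f\ge-\rho(f\chi_A)\text{ on }A^c\}
\]
is an order closed convex cone containing $X_+$. The vector $-\chi_{A^c}$ belongs to its $\sigma$-closure but not to $\mathcal A$. Hence $\pi(f)=\inf\{m:f+m\in\mathcal A\}$ is a coherent risk measure whose sublevel sets $\mathcal A-m$ are order closed and not $\sigma$-closed.
\end{proof}

\section{Examples}

The next lemma is a convenient way to disprove $(C2)$.

\begin{lemma}\label{transversal}
Suppose that $X$ satisfies $(C2)$, and let $K$ be as in Lemma \ref{uniform}. Let $h_{n,j}\in X_+$ for $n\in\N$ and $1\le j\le r$. Assume that for every choice of indices $j(n)$, the sequence $\{h_{n,j(n)}\}_n$ has an upper bound in $B_X$. Then $\|h_{n,1}\vee\dots\vee h_{n,r}\|\le K$ for some $n$.
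\end{lemma}
\begin{proof}
Enumerate all $r$-tuples of successive nonempty finite subsets of $\N$ as $I_{n,1}<\dots<I_{n,r}$, $n\in\N$. For each $k$, choose $f_k\in B_X$ with $f_k\ge h_{n,j}$ whenever $k\in I_{n,j}$. This is possible because, for each $n$, at most one $j$ is involved. The first $r$ blocks of any convex block sequence $\{g_j\}$ of $\{f_k\}$ use one of the enumerated tuples, say the $n$-th. Then $g_j\ge h_{n,j}$ for $j\le r$, and Lemma \ref{uniform} gives the conclusion.
\end{proof}

\subsection{Mixed norm spaces}
For $1\le p,q\le\infty$, let $L^p(L^q)$ be the space of measurable functions on $[0,1]^2$ for which the norm $\big\|s\mapsto\|f(s,\cdot)\|_q\big\|_p$ is finite. Recall from \cite{TL} that $X$ has $OSSP$ if every norm bounded uo-null sequence in $X_+$ has a subsequence of the form $x_k+y_k+z_k$. Here all terms are positive, $x_k$ lies in the order continuous part $X_a$, $\{y_k\}$ is disjoint and $\{z_k\}$ is order bounded. In a function space, a sequence is uo-null when it tends to $0$ almost everywhere.

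\begin{theorem}
The space $L^p(L^q)$ has $P1$ if and only if either $p,q<\infty$, or $q=\infty$ and $p>1$. For $1<p<\infty$, the space $L^p(L^\infty)$ does not have $OSSP$.
\end{theorem}
\begin{proof}
The space is order continuous exactly when $p,q<\infty$. In the other cases we test $(C2)$. It is trivial when $p=q=\infty$. It fails in $L^1(L^\infty)$, which contains a disjoint $\ell^1$-sequence.

Let $1<p<\infty$ and $q=\infty$. If $\{f_n\}$ is bounded, then $F_n(s)=\|f_n(s,\cdot)\|_\infty$ is bounded in the reflexive space $L^p$. Some convex block sequence of $\{F_n\}$ converges in norm with summable errors, and is therefore order bounded. The same blocks of $\{f_n\}$ are order bounded, so $(C2)$ holds.

Let $p=\infty$ and $q<\infty$. Take disjoint sets $A_n$ of positive measure and a partition $B_1,\dots,B_r$ of $[0,1]$ into sets of equal measure. Lemma \ref{transversal}, applied to $h_{n,j}=r^{1/q}\chi_{A_n\times B_j}$, would give $r^{1/q}\le K$ for all $r$. So $(C2)$ fails.

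Finally, let $X=L^p(L^\infty)$ with $1<p<\infty$. A set of positive measure has subsets decreasing to a null set whose vertical sections have positive measure for the same values of $s$. Hence $X_a=\{0\}$. Let $F_n\in L^p_+$ be independent, identically distributed and unbounded, and put $f_n(s,t)=F_n(s)\chi_{[0,1/n]}(t)$. Suppose that $f_{n_k}=y_k+z_k$ as in $OSSP$. Then $z_k(s,t)\le G(s)$ for some $G\in L^p$, and disjointness of the $y_k$ forces the sets $\{F_{n_k}>G\}$ to be essentially disjoint. This is impossible, since $\limsup_kF_{n_k}=\infty$ almost everywhere.
\end{proof}

\subsection{Rearrangement invariant spaces}
Let $X$ be a rearrangement invariant Banach function space on $[0,1]$. Define $D_sf(t)=f(t/s)$ for $t\le\min\{1,s\}$, and $D_sf(t)=0$ otherwise. The upper Boyd index of $X$ is finite exactly when $\|D_s\|\to0$ as $s\to0$.

\begin{theorem}\label{ri}
If $X$ has $P1$, there is a constant $L$ such that
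\begin{equation}\label{dilation}
\inf_{0<t\le1/r}\|D_r(f\chi_{[0,t]})\|\le L\|f\|
\end{equation}
for all $r\in\N$ and all decreasing $f\in X_+$. In particular, a rearrangement invariant space with finite upper Boyd index has $P1$ if and only if it is order continuous.
\end{theorem}
\begin{proof}
If $X$ is order continuous, the left side of \eqref{dilation} is $0$. Otherwise $X$ satisfies $(C1)$ and $(C2)$. Since $Y$ is norming, $X$ has the weak Fatou property with some constant $c$. Suppose that $\|f\|=1$ and that the left side of \eqref{dilation} exceeds $cK$. Then there are $1/r=t_1>t_2>\cdots$ such that $u_n=f\chi_{(t_{n+1},t_n]}$ satisfies $\|D_ru_n\|>K$.

Choose pairwise disjoint functions $h_{n,j}\ge0$, where $n\in\N$ and $1\le j\le r$, with $h_{n,j}$ equimeasurable with $u_n$. There is room for them because $rt_1=1$. For any choice of $j(n)$, the decreasing rearrangement of $\sup_nh_{n,j(n)}$ is at most $f$. On the other hand, $h_{n,1}\vee\dots\vee h_{n,r}$ is equimeasurable with $D_ru_n$. This contradicts Lemma \ref{transversal}, so \eqref{dilation} holds with $L=cK$.

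Applying \eqref{dilation} to $D_{1/r}f$ gives $\inf_{t>0}\|f\chi_{[0,t]}\|\le L\|D_{1/r}\|\,\|f\|$. If the upper Boyd index is finite, then $\|f\chi_{[0,t]}\|\to0$ as $t\to0$ for every decreasing $f\in X_+$. This means that $X$ is order continuous.
\end{proof}

For $1<p<\infty$, the space $L^{p,\infty}[0,1]$ has upper Boyd index $p$ and is not order continuous, so it fails $P1$. It is monotonically complete and has a strictly positive order continuous functional. Its dual is order continuous by (F1), since $L^{p,\infty}$ satisfies an upper $p$-estimate. Thus \cite[Theorem 2.23]{TL} is false without $OSSP$.

For Marcinkiewicz spaces, \eqref{dilation} is also sufficient. Let $\psi$ be increasing and concave on $[0,1]$, with $\psi(0)=\psi(0+)=0$ and $\psi(t)/t\to\infty$ as $t\to0$. The space $M_\psi$ has the norm
\[
\|f\|=\sup_{|E|>0}\frac1{\psi(|E|)}\int_E|f|.
\]
It is not order continuous. Its associate space is the order continuous Lorentz space $\Lambda_\psi$, which is also the dual of the closure of $L^\infty$ in $M_\psi$ \cite[Chapter II, \S5]{KPS}.

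\begin{theorem}
The space $M_\psi$ has $P1$ if and only if
\[
\sup_{r\in\N}\ \limsup_{t\to0}\frac{r\psi(t/r)}{\psi(t)}<\infty.
\]
\end{theorem}
\begin{proof}
The function $f=\psi'$ has norm $1$, and $\|D_r(f\chi_{[0,t]})\|\ge r\psi(s/r)/\psi(s)$ for $0<s\le rt\le1$. So necessity follows from \eqref{dilation}.

Conversely, choose $L\ge1$ and $1=t_1>t_2>\cdots\to0$ such that $r\psi(t/r)\le L\psi(t)$ for $t\le t_r$. We verify $(C2)$ for a bounded sequence $\{f_n\}$. By Koml\'os' theorem and Fatou's lemma, some convex block sequence converges almost everywhere to a member of $M_\psi$. After subtracting the limit, taking moduli and scaling, we may assume that $0\le f_n\to0$ almost everywhere and $\|f_n\|\le1$.

As in \cite[Section 2]{TLG}, we separate the large values of $f_n$ from a bounded remainder. Choose $c_n$ so large that $A_n=\{f_n>c_n\}$ satisfies $\psi(|A_n|)\le2^{-n}\psi(t_n)$. Let $h=\max_{n\le N}f_n\chi_{A_n}$, and let $E$ have measure $t\in(t_{r+1},t_r]$. Partition $E$ into sets $E_n$ on which $h=f_n\chi_{A_n}$, with $E_n=\emptyset$ for $n>N$. By concavity,
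\[
\int_Eh\le\sum_{n\le r}\psi(|E_n|)+\sum_{n>r}\psi(|A_n|)\le r\psi(t/r)+\psi(t_{r+1})\le(L+1)\psi(t).
\]
Letting $N\to\infty$, we obtain $\sup_nf_n\chi_{A_n}\in M_\psi$.

The functions $f_n\chi_{A_n^c}$ lie in $L^\infty$, are norm bounded in $M_\psi$ and tend to $0$ almost everywhere. By Egorov's theorem and the order continuity of $\Lambda_\psi$, they tend to $0$ against every member of $\Lambda_\psi$. So they are weakly null. By Mazur's theorem they have a convex block sequence with summable norms, which is order bounded. The same blocks of $\{f_n\}$ are order bounded.
\end{proof}

\subsection{The bidual of $C[0,1]$}
Let $\pi_k$ be the $k$-th coordinate function on $Q$. A \emph{medial limit} is a positive linear functional $m$ on $\ell^\infty$ that extends the ordinary limit and has the following property. For every Borel probability measure $\nu$ on $Q$, the restriction of $m$ to $Q$ is $\nu$-measurable and
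\begin{equation}\label{medial}
\int_Qm\,d\nu=m\Big(\Big\{\int_Q\pi_k\,d\nu\Big\}_k\Big).
\end{equation}
Medial limits exist under the continuum hypothesis, by work of Christensen and Mokobodzki \cite{Me}, and also under Martin's axiom \cite[\S538]{Fr}. Larson \cite{La} proved that none exist under the filter dichotomy, which is consistent with ZFC. Nutz \cite{Nu} used medial limits to prove a closedness theorem for financial models without a dominating probability. The next result shows that they are exactly what is needed here.

\begin{proposition}\label{ml}
A medial limit exists if and only if $\ml=\infty$.
\end{proposition}
\begin{proof}
For $a\in\Delta$, write $Ta=\sum_ka_k\pi_k\in C(Q)$. By Lemma \ref{cardinal}$(b)$, $\ml=\infty$ if and only if there is an averaging net $\{a^\alpha\}$ such that $Ta^\alpha$ order converges in $L^\infty(\nu)$ for every Borel probability measure $\nu$ on $Q$.

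Suppose that such a net exists. Dirac measures show that $m(q)=\lim_\alpha\sum_ka_k^\alpha q_k$ exists for all $q\in\ell^\infty$. This functional is positive and linear, and it extends the limit. Fix $\nu$, and let $h$ be the order limit of $Ta^\alpha$ in $L^\infty(\nu)$. There are $h_l\downarrow0$ and indices $\alpha_l$ such that $|Ta^\alpha-h|\le h_l$ almost everywhere for each $\alpha\ge\alpha_l$. The set $\{Ta^\alpha:\alpha\ge\alpha_l\}$ is separable in $C(Q)$, so the exceptional null set can be chosen independently of $\alpha$. Hence $|m-h|\le h_l$ almost everywhere, and $m=h$ almost everywhere. So $m$ is $\nu$-measurable and $\int m\,d\nu=\lim_\alpha\int Ta^\alpha\,d\nu$, which is \eqref{medial}.

Conversely, let $m$ be a medial limit. Let $\mathcal H$ be the family of nonempty compact sets $H\subseteq Q$ such that $m|_H$ is continuous. It is closed under finite unions. For $H\in\mathcal H$ and $n\in\N$, the function $m|_H$ lies in the closed convex hull of $\{\pi_k|_H:k\ge n\}$ in $C(H)$. Otherwise some signed measure $\nu$ on $H$ would satisfy $\int m\,d\nu<\inf_{k\ge n}\int\pi_k\,d\nu$, which contradicts \eqref{medial} extended by linearity. So there is $a^{H,n}\in\Delta$, supported in $[n,\infty)$, with $|Ta^{H,n}-m|\le1/n$ on $H$. These vectors form an averaging net indexed by $\mathcal H\times\N$.

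Given $\nu$, Lusin's theorem provides increasing sets $H_l\in\mathcal H$ with $\nu(H_l)\to1$. For $H\supseteq H_l$ and $n\ge l$,
\[
|Ta^{H,n}-m|\le\frac1l+2\chi_{Q\setminus H_l}.
\]
The right side decreases to $0$ in $L^\infty(\nu)$, so the net order converges.
\end{proof}

\begin{theorem}
The following are equivalent, and are therefore independent of ZFC.
\begin{enumerate}[$(1)$]
\item A medial limit exists.
\item Every Banach lattice satisfying $(C1)$, $(C2)$ and $(C3)$ has $P1$.
\item Every order closed convex subset of $C[0,1]^{**}$ is weak$^*$ closed.
\end{enumerate}
\end{theorem}
\begin{proof}
If $(1)$ holds, then $(C4)$ is void by Proposition \ref{ml}, and Theorem \ref{main} gives $(2)$. The lattice $C[0,1]^{**}$ is a Dedekind complete AM-space with unit, and its order continuous dual is $C[0,1]^*$. It therefore satisfies $(C1)$, $(C2)$ and $(C3)$, so $(2)$ implies $(3)$.

There are $\mathfrak c$ mutually singular atomless probability measures on $[0,1]$. Their carriers give $\mathfrak c$ disjoint atomless components of the unit of $C[0,1]^{**}$. If $(3)$ holds, then $(C4)$ forces $\ml>\mathfrak c$. By Lemma \ref{cardinal} and Proposition \ref{ml}, a medial limit exists.
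\end{proof}

The lattice $C[0,1]^{**}$ is monotonically complete, has $OSSP$ and has an order continuous norm dual. So \cite[Theorem 2.23]{TL} cannot be proved in ZFC if $X_n^\sim$ is only assumed to separate points.

\section{Order closed convex sets and the topology $\sigma(X,X_{uo}^\sim)$}

The unbounded order continuous dual $X_{uo}^\sim$ is the order continuous part of $X_n^\sim$. Tantrawan and Leung \cite[Theorem 4.3]{TL} showed, for every Banach lattice $X$, that all order closed convex sets are $\sigma(X,X_{uo}^\sim)$-closed if and only if $X$ has $P1$ and $X^*$ is order continuous. Their theorem and ours together settle this problem as well.

\begin{corollary}
For any Banach lattice $X$, the following are equivalent.
\begin{enumerate}[$(1)$]
\item Every order closed convex subset of $X$ is $\sigma(X,X_{uo}^\sim)$-closed.
\item Either $X$ and $X^*$ are both order continuous, or $X$ satisfies $(C1)$--$(C4)$.
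\end{enumerate}
\end{corollary}
\begin{proof}
By Lemma \ref{uniform}, $(C2)$ implies that $X^*$ is order continuous. The equivalence now follows from Theorem \ref{main} and the result just quoted.
\end{proof}

\end{document}
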